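\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\newcommand{\MM}{\mathbf M}
\newcommand{\EE}{\mathbf E}
\newcommand{\FF}{\mathbf F}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\res}{{\restriction}}
\newcommand{\SCF}{\mathrm{SCF}}
\newcommand{\dn}{{\downarrow}}

\title{The complexity of having an $\aleph_1$-saturated Borel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the set of complete countable theories with an $\aleph_1$-saturated totally Borel model is $\bS^1_3$-complete, already among simple theories. Thus Combase's question of when such a model exists has no answer of lower complexity than the definition. For instance, some decidable simple theory has such a model if and only if there is a non-constructible real. Our models are amalgams of countable structures along an ill-founded Borel partial order. As a second application of this construction, we prove that every complete theory of separably closed fields has a saturated totally Borel model of size continuum.
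\end{abstract}
\maketitle

\section{Introduction}

The model theory of Borel structures was initiated by Friedman; see the surveys \cite{Steinhorn,MN}. A structure in a countable language is \emph{totally Borel} if its domain is a standard Borel space and all its definable sets are Borel. More generally, it is \emph{Borel} if its domain is a quotient of a standard Borel space $X$, and every atomic formula, including equality, defines a relation whose pullback to $X$ is Borel.

Friedman proved that every countable theory with an infinite model has an uncountable totally Borel model. Saturation is harder to achieve, because the usual construction of an $\aleph_1$-saturated model takes $\omega_1$ steps. Sometimes it is impossible. By a theorem of Harrington and Shelah, no Borel linear order contains a copy of $\omega_1$ (see \cite{HMS}), so a theory with an infinite definable linear order has no $\aleph_1$-saturated totally Borel model. On the other hand, Malitz, Mycielski and Reinhardt \cite{MMR} constructed saturated Borel models of $\omega$-stable theories. Combase \cite{Combase} asked when a theory has an $\aleph_1$-saturated totally Borel model, and gave a partial answer for superstable theories.

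These results suggest that the answer should be a model-theoretic dividing line. We show that it is not, by computing the exact complexity of the property. We view the complete theories in a countable language as points of a Polish space, with the Stone topology.

\begin{theorem}\label{thm:main}
In every countable language, the set of complete theories with an $\aleph_1$-saturated totally Borel model is $\bS^1_3$. In a suitable countable language $L$, it is $\bS^1_3$-complete. More precisely, for every $\bS^1_3$ set $Z\subseteq 2^\omega$ there is a continuous map $z\mapsto T_z$ to complete simple $L$-theories with quantifier elimination such that the following are equivalent:
\begin{enumerate}
\item $z\in Z$;
\item $T_z$ has an $\aleph_1$-saturated totally Borel model;
\item $T_z$ has an $\aleph_1$-saturated Borel model.
\end{enumerate}
\end{theorem}

For comparison, stability, simplicity, NIP and the strict order property are Borel conditions on a theory, while $\omega$-stability and superstability are coanalytic. By Theorem~\ref{thm:main}, not even a $\bP^1_3$ condition answers Combase's question. Complexity was used in a similar way by Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} to rule out characterizations of the Borel graphs of finite Borel chromatic number.

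The reduction is effective, so it also rules out every criterion that is invariant under forcing.

\begin{theorem}\label{thm:indep}
For every $\Sigma^1_3$ sentence $\Phi$ there is a decidable complete simple theory $T$ such that, provably in {\rm ZFC}, the theory $T$ has an $\aleph_1$-saturated totally Borel model if and only if $\Phi$ holds.
\end{theorem}

One may take for $\Phi$ the sentence ``there is a non-constructible real'', or ``$0^\#$ exists''. In the first case, $T$ has no such model in the constructible universe, and acquires one when a Cohen real is added. Under the continuum hypothesis, an $\aleph_1$-saturated model of size continuum is saturated, so both theorems then apply to the saturated models considered in \cite{MMR}.

Our construction also gives fully saturated models in ZFC. The theories in the next statement are stable, but not superstable unless the fields are perfect \cite{Wood}.

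\begin{theorem}\label{thm:scf}
Every complete theory of separably closed fields has a saturated totally Borel model of cardinality $2^{\aleph_0}$.
\end{theorem}

\subsection{Proof sketch and organization}

A $\Sigma^1_3$ statement can be written as $\exists g\,\forall r\,\exists y$, followed by a closed condition on $(g,r,y)\in(2^\omega)^3$ and the requirement that $y$ have infinitely many ones. Our theories attach reals $g$, $r$, $y$ satisfying the closed condition to tuples of elements. The last requirement is not first-order, and it is Borelness that will enforce it. The theory imposes parity equations along certain infinite chains of elements, except at the places where $y$ has a one. If the chain is random and $y$ is eventually zero, these equations have no measurable solution.

We must therefore show that an $\aleph_1$-saturated Borel model contains random infinite chains. Saturation and measurable selection give random configurations indexed by any well-founded tree. The trees for which such a configuration exists form an analytic set, so one of them is ill-founded. This is the classical overspill argument behind pseudo-well-orderings \cite{Harrison}.

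Conversely, given a witness $g$, we assemble a model from countable blocks. As in the construction of Braunfeld, Ne\v{s}et\v{r}il and Ossona de Mendez \cite[Section~4]{BNO}, the type of a block is part of its index. Their blocks are independent over one fixed countable model. Ours also list countably many other blocks, over which the type is taken. Requiring this dependence to be well-founded would give a non-Borel set of indices, so we only require it to be a partial order. The witness $g$ is then what allows us to deal with infinite descending chains.

Section~\ref{sec:prelim} contains preliminaries and the upper bound in Theorem~\ref{thm:main}. We define the theories in Section~\ref{sec:theories} and build their Borel models in Section~\ref{sec:build}. The converse is proved in Section~\ref{sec:towers}, where Theorems~\ref{thm:main} and~\ref{thm:indep} follow. Section~\ref{sec:scf} proves Theorem~\ref{thm:scf}, and Section~\ref{sec:conc} states two problems that we leave open.

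\section{Preliminaries}\label{sec:prelim}

\subsection{Descriptive set theory}

Countable powers of $\{0,1\}$ carry the uniform product measure.

\begin{fact}[{\cite[17.25, 18.1, 21.10, 27.1, 35.5]{Kechris}}]\label{fact:dst}
Let $X,Y$ be standard Borel spaces.
\begin{enumerate}
\item If $B\subseteq X\times 2^\omega$ is Borel, then $\{x : B_x\text{ is conull}\}$ is Borel.
\item (Jankov--von Neumann) Every Borel subset of $X\times Y$ has a uniformizing function that is measurable for the $\sigma$-algebra generated by the analytic sets. The sets in this $\sigma$-algebra are universally measurable.
\item The set of well-founded trees on $\omega$ is not analytic.
\item The Borel subsets of $X$ are parametrized by a coanalytic set of codes, on which the membership relation is both relatively analytic and relatively coanalytic.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:upper}
In a countable language, the set of complete theories with an $\aleph_1$-saturated totally Borel model is $\bS^1_3$.
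\end{lemma}
\begin{proof}
We may take the domain to be a Borel subset of $2^\omega$. The model is then given by one real, listing Borel codes for the domain and for the set defined by each formula. By Fact~\ref{fact:dst}(4), it is $\bP^1_2$ to say that these are codes and satisfy Tarski's clauses for a model of $T$. Saturation says that, for every sequence of parameters and every sequence of formulas over them, either some finite conjunction is unsatisfiable or some element satisfies all the formulas. The first alternative can be read from the codes, so this is $\bP^1_2$ as well.
\end{proof}

We use the following normal form. A tree on $2\times2\times2$ is viewed as a set of triples of binary strings of equal length, and $[U]\subseteq(2^\omega)^3$ is the set of branches of $U$.

\begin{definition}
A non-empty tree $U$ on $2\times2\times2$ is \emph{padded} if $(\sigma,\rho,\tau)\in U$ implies $(\sigma i,\rho j,\tau 0)\in U$ for all $i,j<2$. A \emph{solution} of $U$ is a real $g\in2^\omega$ such that for every $r\in 2^\omega$ there is $y\in2^\omega$ with infinitely many ones and $(g,r,y)\in[U]$.
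\end{definition}

Note that if $U$ is padded, then $(g,r,\bar0)\in[U]$ for all $g$ and $r$.

\begin{lemma}\label{lem:normal}
For every $\bS^1_3$ set $Z\subseteq2^\omega$ there is a continuous map $z\mapsto U_z$ to padded trees such that $z\in Z$ if and only if $U_z$ has a solution. Every $\Sigma^1_3$ sentence is provably equivalent to the existence of a solution of some computable padded tree.
\end{lemma}
\begin{proof}
Choose a non-empty tree $H$ on $2\times2\times2\times\omega$ such that
\[
z\in Z\iff \exists g\in2^\omega\ \forall r\in2^\omega\ \exists h\in\omega^\omega\ \forall k\ \ (z\res k,g\res k,r\res k,h\res k)\in H.
\]
Write a binary string as $\tau=0^{h_0}1\cdots0^{h_{k-1}}10^m$, and put $(\sigma,\rho,\tau)$ in $U_z$ if $(z\res k,\sigma\res k,\rho\res k,(h_0,\dots,h_{k-1}))\in H$. This is a padded tree, and the reals $y$ with infinitely many ones correspond to the elements $h$ of $\omega^\omega$. For a sentence, omit $z$ and take $H$ computable.
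\end{proof}

\subsection{Simple theories}

\begin{fact}[{Kim--Pillay \cite[Theorem 4.2]{KP}}]\label{fact:KP}
A complete theory is simple if its monster model carries an invariant ternary relation $A\perp_C B$ with symmetry, monotonicity, transitivity, finite character, local character and extension, which satisfies the independence theorem over models. The latter says that if $M$ is a model, $B_1\perp_M B_2$, $a_i\perp_M B_i$ for $i=1,2$, and $a_1\equiv_M a_2$, then there is $a\perp_M B_1B_2$ with $a\equiv_{MB_i}a_i$ for $i=1,2$.
\end{fact}

\subsection{Fields}

For a prime $p$ and $e\in\omega\cup\{\infty\}$, let $\SCF_{p,e}$ be the theory of separably closed fields of characteristic $p$ whose $p$-bases have $e$ elements. Recall that an extension $K/k$ is separable if and only if some (equivalently, every) $p$-basis of $k$ remains $p$-independent in $K$.

\begin{fact}[{\cite{Ershov,Wood}, \cite[Chapter VIII, \S4]{Lang}}]\label{fact:fields}\leavevmode
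\begin{enumerate}
\item $\SCF_{p,e}$ is complete, and an extension of models of $\SCF_{p,e}$ is elementary if and only if it is separable.
\item Let $K$ and $K'$ be algebraically independent over a common subfield $k$. If $K/k$ is separable, then so is $KK'/K'$. If $K/k$ is regular (for instance, elementary), then $K$ and $K'$ are linearly disjoint over $k$.
\end{enumerate}
\end{fact}

\section{Frames and labellings}\label{sec:theories}

In this section we associate a theory $T_U$ with a padded tree $U$. The letters $s,t$ range over $\omega^{<\omega}$. For non-empty $t$, let $t^-$ be $t$ without its last term.

The unary part of the language $L$ consists of predicates $P$, $Q_k$ for $k<\omega$, and $A_s$ for all $s$, together with a predicate $R_t$ and a function $f_t$ for each non-empty $t$. In addition, $L$ has binary relations $G_k$ and ternary relations $Y_k$ for $k<\omega$, and a ternary relation $X$.

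\begin{definition}
A \emph{frame} is a (possibly empty) structure for the unary part of $L$ such that:
\begin{enumerate}
\item[(F1)] the sets $A_s$ are pairwise disjoint;
\item[(F2)] $f_t$ maps $A_{t^-}$ into $A_t$, and is the identity outside $A_{t^-}$;
\item[(F3)] $R_t\cap R_{t'}=\emptyset$ whenever $t\ne t'$ and $t^-=t'^-$.
\end{enumerate}
\end{definition}

The \emph{level} of $a\in A_s$ is $\ell(a)=|s|$. For elements $b,c$ of a frame, define a partial function $S_{b,c}$ by
\[
S_{b,c}(a)=f_t(a)\quad\text{if } a\in A_{t^-}\text{ and }b,c\in R_t.
\]
There is at most one such $t$. Put $S_b=S_{b,b}$, so that $S_{b,c}$ is a restriction of $S_b$. Since $S_{b,c}$ raises the level by one, the edges $\{a,S_{b,c}(a)\}$ form a forest. We call its trees the \emph{$(b,c)$-components}, or \emph{$b$-components} if $b=c$. Two points lie in the same component exactly when they have a common iterate. In particular, a set closed under $S_{b,c}$ has a connected intersection with each component.

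We write $\varepsilon(a)$ and $x(a,b,c)$ for the truth values of $P(a)$ and $X(a,b,c)$, taken in $\mathbb Z/2\mathbb Z$. We write $r(c)$, $g(a,b)$ and $y(a,b,c)$ for the elements of $2^\omega$ whose $k$-th bits are the truth values of $Q_k(c)$, $G_k(a,b)$ and $Y_k(a,b,c)$.

\begin{definition}
A \emph{labelling} of a frame is a choice of $g,y,x$ such that, for all $a,b,c$:
\begin{enumerate}
\item[(L1)] if $a'=S_b(a)$, then $g(a,b)=g(a',b)$;
\item[(L2)] if $a'=S_{b,c}(a)$, then $y(a,b,c)=y(a',b,c)$;
\item[(L3)] $(g(a,b),r(c),y(a,b,c))\in[U]$;
\item[(L4)] if $a'=S_{b,c}(a)$ and bit $\ell(a)$ of $y(a,b,c)$ is $0$, then
\begin{equation}\label{eq:parity}
x(a,b,c)=x(a',b,c)+\varepsilon(a).
\end{equation}
\end{enumerate}
\end{definition}

Labelled frames are the models of a universal $L$-theory. Let $\Lambda_n=n^{\le n}$, and let $L_n$ be the finite sublanguage that keeps $P$, $X$, and the symbols with indices $s,t\in\Lambda_n$ or $k<n$. An \emph{$n$-model} is an $L_n$-structure satisfying those of the above axioms that lie in $L_n$, with (L3) read as saying that the first $n$ bits form a node of $U$. Each element of an $n$-model generates at most $|\Lambda_n|$ elements.

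\begin{lemma}\label{lem:amalg}
Suppose that some subframes of a frame are given labellings which agree on pairwise intersections. Then these extend to a labelling of the whole frame. The same holds in the language $L_n$.
\end{lemma}
\begin{proof}
For fixed $b$, the set of $a$ such that $g(a,b)$ is given is closed under $S_b$. So the given values are constant on each $b$-component. Extend them constantly, using $\bar0$ on components where no value is given. For fixed $b,c$, extend $y(\cdot,b,c)$ in the same way along the $(b,c)$-components. Then (L3) holds, because $g(\cdot,b)$ is constant on these components and $U$ is padded.

Finally, in each $(b,c)$-component, $x(\cdot,b,c)$ is given on a subtree, on which it satisfies (L4). If this subtree is empty, choose the value at one vertex. Extend outwards by imposing \eqref{eq:parity} on every remaining edge.
\end{proof}

As all functions are unary, the union of two frames over a common subframe is a frame. Hence labelled frames and $n$-models both have disjoint amalgamation.

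\begin{lemma}\label{lem:expand}
Let $\EE$ be a labelled frame, and let $\FF$ be an $n$-model extending $\EE\res L_n$. There is a labelled frame $\EE'\supseteq\EE$ with $\FF\subseteq\EE'\res L_n$ and $|E'|\le|F|+\aleph_0$.
\end{lemma}
\begin{proof}
Declare all unary predicates outside $L_n$ false on $F\setminus E$. For each $a\in(F\setminus E)\cap A_s$ and each $t\supsetneq s$ with $t\res(|s|+1)\notin\Lambda_n$, add a point $(a,t)$ whose only unary predicate is $A_t$. Put $f_t(a)=(a,t)$ if $t^-=s$, and $f_t((a,t^-))=(a,t)$ otherwise. All remaining function values are dictated by (F2). We obtain a frame $E'=F\sqcup N$, where $N$ is the set of added points.

Fix $b,c\in F$. The set $N$ is closed under $S_{b,c}$, and each of its points has at most one $S_{b,c}$-preimage. Hence every $(b,c)$-component $C$ has a connected intersection with $F$. Moreover, an edge from $a$ to $f_t(a)$ inside $F$ either has $t\in\Lambda_n$, or has $a,b,c\in E$. In both cases the labels of $\FF$ satisfy the axioms on this edge, in the second case with the full value of $y$ taken from $\EE$. In particular, the $n$ bits of $y(\cdot,b,c)$ given by $\FF$ are constant on $C\cap F$. The same is true of $g(\cdot,b)$ on $b$-components.

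Define $g(\cdot,b)$ to be constant on each $b$-component $C$, as follows. If $b\in E$ and $C$ meets $E$, use the value from $\EE$. Otherwise, if $b\in F$ and $C$ meets $F$, use the $n$ bits from $\FF$ followed by zeros. In all other cases use $\bar0$. Define $y(\cdot,b,c)$ on $(b,c)$-components by the same rule, with ``$b,c\in E$'' and ``$b,c\in F$''. These labels extend those of $\EE$ and $\FF$. Axiom (L3) is inherited from $\EE$ in the first case, and follows from padding in the other two. Finally, extend $x$ from the subtrees on which $\FF$ defines it, as in Lemma~\ref{lem:amalg}.
\end{proof}

Let $T_U$ be the theory of labelled frames together with the following \emph{extension axioms}: for all $n$ and all finite $n$-models $\FF_0\subseteq\FF_1$, every $L_n$-embedding of $\FF_0$ extends to $\FF_1$.

\begin{proposition}\label{prop:theory}\leavevmode
\begin{enumerate}
\item $T_U$ is complete and has quantifier elimination, and every labelled frame embeds in a model of $T_U$.
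\item The map $U\mapsto T_U$ is continuous, and $T_U$ is decidable if $U$ is computable.
\item $T_U$ is simple.
\item A labelled frame $\MM$ is an $\aleph_1$-saturated model of $T_U$ if and only if, for every countable substructure $\EE\subseteq\MM$, every countable labelled frame extending $\EE$ embeds in $\MM$ over $\EE$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Given a labelled frame $\EE$ and an embedding of $\FF_0$ into $\EE\res L_n$, amalgamate $\EE\res L_n$ with $\FF_1$ over $\FF_0$ and apply Lemma~\ref{lem:expand}. This solves one instance of an extension axiom. Iterating, we embed $\EE$ in a model of $T_U$. For each $n$, the isomorphisms between finite $L_n$-substructures of two models of $T_U$ form a back-and-forth system containing the empty map. Completeness and quantifier elimination follow.

(2) The same argument shows that the $L_n$-part of $T_U$ depends only on level $n$ of $U$. If $U$ is computable, then $T_U$ is complete and computably axiomatized.

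(3) Write $\langle A\rangle$ for the substructure generated by $A$, and let $A\perp_C B$ mean $\langle A\rangle\cap\langle B\rangle\subseteq\langle C\rangle$. We check Fact~\ref{fact:KP}. Extension follows from (1) and disjoint amalgamation. Since $\langle\cdot\rangle$ commutes with unions, the other conditions are immediate, apart from the independence theorem. For that, take a copy $A$ of $\langle Ma_1\rangle$ over $M$ which meets $\langle MB_1B_2\rangle$ only in $M$. For $i=1,2$, label the frame $A\cup\langle MB_i\rangle$ as a copy of $\langle Ma_iB_i\rangle$. These two labellings and that of $\langle MB_1B_2\rangle$ agree on pairwise intersections. Extend them to the union by Lemma~\ref{lem:amalg}, and embed the result in the monster model over $\langle MB_1B_2\rangle$.

(4) The forward direction follows from (1). Conversely, the embedding property gives the extension axioms, because the first step in the proof of (1) preserves countability. By quantifier elimination, it then gives a realization of every type over a countable set.
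\end{proof}

\section{Totally Borel models from solutions}\label{sec:build}

We first construct the index set for our blocks. A \emph{down-set} is a downward closed subset of a partial order, and $\dn v=\{u:u\preceq v\}$. A \emph{list} for a countable set $I$ is an $\omega$-sequence whose terms, apart from a blank symbol $*$, are exactly the elements of $I$.

\begin{lemma}\label{lem:nodes}
Let $D$ be a non-empty standard Borel space. There are a standard Borel space $V_0$, a Borel strict partial order $\prec$ on $V_0$, and a Borel map $v\mapsto(d_v,\lambda_v)\in D\times(V_0\cup\{*\})^\omega$ such that:
\begin{enumerate}
\item $\lambda_v$ is a list for $\{u:u\prec v\}$;
\item for every $d\in D$ and every list $\lambda$ for a countable down-set of $V_0$, there is $v\in V_0$ with $(d_v,\lambda_v)=(d,\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a Borel bijection $v\mapsto(d_v,\lambda_v)$ from $2^\omega$ onto $D\times(2^\omega\cup\{*\})^\omega$, and write $u\prec v$ if $u$ occurs in $\lambda_v$. The closure of $\{v\}$ under $\prec$-predecessors is countable, and can be enumerated in a Borel way from $v$. Let $V_0$ be the set of $v$ such that $\prec$ is transitive and irreflexive on this closure. Then $V_0$ is Borel and closed under predecessors, it is partially ordered by $\prec$, and (1) holds.

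For (2), let $\lambda$ list the down-set $I$, and let $v\in2^\omega$ correspond to $(d,\lambda)$. Then $v\notin I$, as otherwise $v\prec v$ in $V_0$. Hence $\prec$ is transitive and irreflexive on $I\cup\{v\}$, and $v\in V_0$.
\end{proof}

We call the elements of $V_0$ \emph{nodes}. By (1), quantification over $\dn v$ is quantification over $\omega$, so it preserves Borelness. We use this freely.

\begin{proposition}\label{prop:build}
If $U$ has a solution, then $T_U$ has an $\aleph_1$-saturated totally Borel model.
\end{proposition}

The proof occupies the rest of this section. Fix a solution $g^*$. Apply Lemma~\ref{lem:nodes} to the space $D$ of pairs consisting of an $L$-structure on a subset of $(\omega+1)\times\omega$ and a sequence in $(2^\omega)^\omega$.

For $a=(v,i)\in V_0\times\omega$, write $\nu(a)=v$. Let $M_v=\dn v\times\omega$. We name the element $(v,i)$ of $M_v$ by $(\omega,i)$, and for $u\prec v$ we name $(u,i)$ by $(j,i)$, where $j$ is the first position of $u$ in $\lambda_v$. The set of names depends only on $\lambda_v$. If it is the domain of the structure in $d_v$, then $v$ \emph{declares} an $L$-structure $\MM_v$ on $M_v$, and a real $w(c)$ for each $c\in\{v\}\times\omega$.

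Let $V_1$ be the set of nodes $v$ such that every $u\preceq v$ makes a declaration with the following properties.
\begin{enumerate}
\item[(a)] $\MM_u$ is a labelled frame, and $\MM_{u'}$ is a substructure of it for all $u'\prec u$.
\item[(b)] For $c\in\{u\}\times\omega$, the real $w(c)$ has infinitely many ones, and $(g^*,r(c),w(c))\in[U]$.
\item[(c)] If $a,b\in M_u$, the orbit $a_j=S_b^j(a)$ is infinite, and $\nu(b)\preceq\nu(a_j)$ for all $j$, then $\nu(a_j)$ is eventually constant.
\end{enumerate}
Then $V_1$ is a Borel down-set. By (a), the underlying frames of the $\MM_v$ combine to a Borel frame on $V_1\times\omega$, in which $\nu(f_t(a))\preceq\nu(a)$.

Call a tuple \emph{topped} if there is a greatest node $v$ among the nodes of its entries. The \emph{declared} labels of a topped tuple are its labels in $\MM_v$. We now define functions $\hat g,\hat y,\hat x$ on all pairs and triples from $V_1\times\omega$.

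Let $\hat g(a,b)$ be the declared value of $g(S_b^j(a),b)$ for the least $j\geq0$ such that this pair is defined and topped. If there is no such $j$, let $\hat g(a,b)=g^*$.

Call a $(b,c)$-component $C$ \emph{rooted} if it meets $M_{\nu(b)}$, or if $\nu$ is eventually constant along some (equivalently, every) orbit in $C$. This includes the case of finite orbits. If $C$ meets $M_{\nu(b)}$, its \emph{root} is the element of $C\cap M_{\nu(b)}$ with the lexicographically least name. Otherwise its root is the first element of $C\cap(\{u\}\times\omega)$, where $u$ is the eventual value of $\nu$. Given $(a,b,c)$, write $a_j=S_{b,c}^j(a)$ and distinguish three cases.

\smallskip
\emph{Case 1: some $(a_j,b,c)$ is topped.} Take the least such $j$. Using the declared labels, put
\[
\hat y(a,b,c)=y(a_j,b,c),\qquad \hat x(a,b,c)=x(a_j,b,c)+\sum_{i<j}\varepsilon(a_i).
\]

\emph{Case 2: Case 1 fails, and the component $C$ of $a$ is rooted.} Put $\hat y(a,b,c)=\bar0$. A unique function on the tree $C$ vanishes at the root and satisfies \eqref{eq:parity} on every edge. Let $\hat x(a,b,c)$ be its value at $a$.

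\smallskip
\emph{Case 3: otherwise.} The orbit of $a$ is then infinite. By (b), there is a least $j$ such that bit $\ell(a_j)$ of $w(c)$ is $1$. Put
\[
\hat y(a,b,c)=w(c),\qquad \hat x(a,b,c)=\sum_{i<j}\varepsilon(a_i).
\]

These functions are Borel. Indeed, lying in the same component means having a common iterate, so the cases, the root and the path to the root are all determined by quantifiers over $\omega$. Let
\[
V=\{v\in V_1:\text{for all }u\preceq v,\text{ the labels of }\MM_u\text{ are the restrictions of }\hat g,\hat y,\hat x\}.
\]
This is again a Borel down-set. Let $\MM$ be the frame on $V\times\omega$, expanded by $\hat g,\hat y,\hat x$. Then $\MM_v$ is a substructure of $\MM$ for every $v\in V$.

\begin{lemma}\label{lem:labelled}
$\MM$ is a labelled frame.
\end{lemma}
\begin{proof}
The axioms for a topped tuple only involve elements of a single $\MM_v$, so they hold by (a). For a pair that is not topped, (L1) is immediate from the definition of $\hat g$. Thus (L1) holds throughout $\MM$.

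Let $(a,b,c)$ be a triple that is not topped. If $a'=S_{b,c}(a)$ is defined, then $(a',b,c)$ falls under the same case. In Case 1 it has the same first topped iterate, and in Case 2 it has the same root. So (L2) and \eqref{eq:parity} hold in these cases. In Case 3, (L2) is clear, and \eqref{eq:parity} holds whenever bit $\ell(a)$ of $w(c)$ is $0$. This gives (L4).

It remains to check (L3). In Case 1 it holds at $(a_j,b,c)$, and $\hat g(a,b)=\hat g(a_j,b)$ by (L1). In Case 2 it holds by padding. In Case 3 it suffices, by (b), to show that $\hat g(a,b)=g^*$. The infinite orbit $(a_j)$ is also the $S_b$-orbit of $a$. If $\hat g(a,b)\ne g^*$, then $\hat g(a_j,b)\neq g^*$ for all $j$, so $(a_j,b)$ is topped for infinitely many $j$. No $a_j$ lies in $M_{\nu(b)}$, since the component is not rooted. Hence $\nu(b)\prec\nu(a_j)$ for infinitely many $j$, and therefore for all $j$. By (c) for the node $\nu(a)$, the sequence $\nu(a_j)$ is eventually constant. So the component is rooted, a contradiction.
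\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:build}]
We verify the condition of Proposition~\ref{prop:theory}(4). Let $\EE\subseteq\MM$ be countable, and let $\EE'\supseteq\EE$ be a countable labelled frame. Using Lemma~\ref{lem:amalg} to enlarge both, we may assume that $E=I\times\omega$ for a countable down-set $I\subseteq V$, and that $E'\setminus E$ is infinite.

As $g^*$ is a solution, we can choose a real $w(c)$ as in (b) for each $c\in E'\setminus E$. By Lemma~\ref{lem:nodes}(2), there is a node $v$ with set of predecessors $I$ which declares a copy $\MM_v$ of $\EE'$ over $\EE$, together with these reals. It remains to show that $v\in V$.

Conditions (a) and (b) hold at $v$. In (c), either the orbit stays in $\{v\}\times\omega$, or some $u=\nu(a_j)$ lies in $I$. In the latter case $a_j,b\in M_u$, and we apply (c) at $u$. So $v\in V_1$. A tuple from $M_v$ with an entry in $\{v\}\times\omega$ is topped by $v$, so $\hat g,\hat y,\hat x$ give its labels in $\MM_v$. Any other tuple from $M_v$ lies in $\EE$, where the labels are $\hat g,\hat y,\hat x$ by assumption. Hence $v\in V$.

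Thus $\MM$ is an $\aleph_1$-saturated model of $T_U$. Its domain, functions and relations are Borel, so it is totally Borel by quantifier elimination.
\end{proof}

\section{Solutions from Borel models}\label{sec:towers}

We now prove the converse of Proposition~\ref{prop:build}. Throughout this section, $\MM$ is an $\aleph_1$-saturated Borel model of $T_U$. We work with representatives, which we take to form a Borel set $M\subseteq2^\omega$. An equation between elements is understood to hold in $\MM$, and so is a Borel condition on representatives.

For $s\in\omega^{<\omega}$, let $[s]$ be the set of finite sequences extending $s$, including $s$ itself. Let $\Xi_s=2^{[s]}$ and $\Xi=\Xi_\emptyset$. We regard a function on $\Xi_s$ as a function on $\Xi$ that depends only on the coordinates in $[s]$.

\begin{definition}
A \emph{tower} on a tree $W\subseteq\omega^{<\omega}$ is a family of Borel maps $\alpha_s\colon\Xi_s\to2^\omega$, for $s\in W$, such that for all $s\in W$ and almost all $\xi\in\Xi$:
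\begin{enumerate}
\item $\alpha_s(\xi)$ lies in $M$ and satisfies $A_s$, and $\varepsilon(\alpha_s(\xi))=\xi(s)$;
\item $f_t(\alpha_s(\xi))=\alpha_t(\xi)$ for all $t\in W$ with $t^-=s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:wf}
Every well-founded tree carries a tower.
\end{lemma}
\begin{proof}
We define $\alpha_s$ by recursion from the leaves. Let $J=\{t\in W:t^-=s\}$. Given $\delta<2$ and elements $a_t\in A_t$ for $t\in J$, we claim that there is $a\in A_s$ with $\varepsilon(a)=\delta$ and $f_t(a)=a_t$ for all $t\in J$.

Every $A_t$ is non-empty in $\MM$, since $\omega^{<\omega}$ is itself a frame with $A_t=\{t\}$, which can be labelled and embedded in $\MM$. So we may also choose $a_t\in A_t$ for the remaining $t$ with $t^-=s$. Add a point $a$ as required to the countable frame generated by all the $a_t$. Extend the labelling by Lemma~\ref{lem:amalg}, and apply Proposition~\ref{prop:theory}(4). This proves the claim.

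The relation between $(\delta,(a_t)_{t\in J})$ and $a$ is Borel. Uniformize it by Fact~\ref{fact:dst}(2), and compose with the Borel map $\xi\mapsto(\xi(s),(\alpha_t(\xi))_{t\in J})$. The result is a measurable function defined almost everywhere on $\Xi_s$. Let $\alpha_s$ be a Borel function equal to it almost everywhere.
\end{proof}

\begin{lemma}\label{lem:if}
Some ill-founded tree carries a tower.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wf} and Fact~\ref{fact:dst}(3), it suffices to show that the set of trees carrying a tower is analytic. Enumerate the clopen subsets of $\Xi_s$ as $(C_m)_{m<\omega}$. For $z\in\omega^{\omega\times\omega}$, define $\beta_{s,z}\colon\Xi_s\to2^\omega$ by
\[
\beta_{s,z}(\xi)(k)=\limsup_{j}1_{C_{z(k,j)}}(\xi).
\]
This is Borel in $(z,\xi)$. By the Borel--Cantelli lemma, every Borel map $\Xi_s\to2^\omega$ agrees almost everywhere with some $\beta_{s,z}$. Hence $W$ carries a tower if and only if there is a family $(z_s)$ such that $(\beta_{s,z_s})_{s\in W}$ is a tower. By Fact~\ref{fact:dst}(1), the latter condition is Borel in $W$ and $(z_s)$.
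\end{proof}

\begin{proposition}\label{prop:converse}
If $T_U$ has an $\aleph_1$-saturated Borel model, then $U$ has a solution.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:if}, fix a tower on a tree with an infinite branch $\pi$, and write $a_i=\alpha_{\pi\res i}$. The sets $[\pi\res i]$ decrease and have empty intersection. So Kolmogorov's zero-one law gives the following.
\begin{enumerate}
\item[$(*)$] If a Borel function $\Xi\to2^\omega$ agrees almost everywhere with a Borel function of $a_i(\xi)$ for each $i$, then it is almost everywhere constant.
\end{enumerate}

Applying Proposition~\ref{prop:theory}(4) to a one-point frame, choose $b$ that satisfies $R_{\pi\res i}$ for all $i\ge1$. Almost surely $S_b(a_i(\xi))=a_{i+1}(\xi)$ for all $i$. By (L1) and $(*)$, the real $g(a_0(\xi),b)$ is almost surely equal to a constant $g^*$. We claim that $g^*$ is a solution.

Let $r\in2^\omega$. In the same way, choose $c$ with $r(c)=r$ that satisfies $R_{\pi\res i}$ for all $i\geq1$. Almost surely $S_{b,c}(a_i(\xi))=a_{i+1}(\xi)$ for all $i$. By (L2) and $(*)$, there is $y^*$ such that almost surely $y(a_i(\xi),b,c)=y^*$ for all $i$. By (L3), $(g^*,r,y^*)\in[U]$.

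It remains to show that $y^*$ has infinitely many ones. Suppose that $y^*(i)=0$ for all $i\ge m$, and put $x_i(\xi)=x(a_i(\xi),b,c)$. Since $a_i(\xi)$ has level $i$, axiom (L4) gives, almost surely,
\[
x_m(\xi)=x_{j+1}(\xi)+\sum_{i=m}^{j}\xi(\pi\res i)\qquad\text{for all }j\geq m.
\]
The function $x_{j+1}$ does not depend on the coordinate $\pi\res j$. So flipping this coordinate almost surely changes the sign of $h=(-1)^{x_m}$. Every cylinder set is invariant under this flip for large $j$, so $h$ has integral zero on every cylinder set. Then $h=0$ almost everywhere, which is absurd.
\end{proof}

We can now prove our first two theorems.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:indep}]
The upper bound is Lemma~\ref{lem:upper}. Given $Z$, take $U_z$ from Lemma~\ref{lem:normal} and put $T_z=T_{U_z}$. By Proposition~\ref{prop:theory}, this is a complete simple theory with quantifier elimination, and it depends continuously on $z$. The implication $(1)\Rightarrow(2)$ is Proposition~\ref{prop:build}, $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is Proposition~\ref{prop:converse}.

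For Theorem~\ref{thm:indep}, apply the same propositions to the computable tree that Lemma~\ref{lem:normal} associates with $\Phi$.
\end{proof}

\section{Separably closed fields}\label{sec:scf}

In this section we prove Theorem~\ref{thm:scf}. In characteristic zero the complex field will do, so we fix $p$, $e$ and a countable model $F_\emptyset$ of $\SCF_{p,e}$. Let $k$ be its algebraic closure. This time the nodes declare subfields of a large algebraically closed field, which we construct first.

\begin{lemma}\label{lem:ambient}
For every standard Borel space $B$ there is an algebraically closed field $\Omega\supseteq k$, with a standard Borel domain and Borel operations, in which $B$ is a Borel transcendence basis over $k$. The map sending an element to its \emph{support}, the least finite $S\subseteq B$ such that the element is algebraic over $k(S)$, is Borel. Moreover, the algebraic closure of $k(S)$ can be enumerated in a Borel way from $S$.
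\end{lemma}
\begin{proof}
Fix a Borel linear order on $B$. For $S\subseteq B$, let $\Gamma_S$ be the $\mathbb Q$-vector space with basis $S$, ordered lexicographically. The Hahn field $k((\Gamma_S))$ is algebraically closed \cite{MacLane}, and the monomials with exponents in $S$ are algebraically independent over $k$. Identify these monomials with $S$, let $\Omega(S)$ be the algebraic closure of $k(S)$ in $k((\Gamma_S))$, and put $\Omega=\Omega(B)$.

If $|S|=n$, the increasing enumeration of $S$ identifies $\Omega(S)$ with a fixed countable field $\Omega(n)$. Under these identifications, an inclusion $\Omega(S)\subseteq\Omega(S')$ depends only on the position of $S$ in $S'$. Represent each element by its support $S$ and its image in $\Omega(|S|)$. All the assertions follow.
\end{proof}

Let $D$ be the space of tuples $(K,(\kappa_n)_{n<\omega},(z_i)_{i<\omega},F,\tau)$, where $K$ is a field with domain $\omega$, the $\kappa_n$ and $z_i$ are elements of $K$, $F$ is a subfield of $K$, and $\tau\in2^\omega$ is a tag. Take $V_0$ from Lemma~\ref{lem:nodes}, and $\Omega$ from Lemma~\ref{lem:ambient} with $B=V_0\times\omega$. For a down-set $I$, write $\Omega_I=\Omega(I\times\omega)$. For each list $\lambda$ for a countable down-set $I$, fix an enumeration $(\theta_n(\lambda))_{n<\omega}$ of $\Omega_I$ that is Borel in $\lambda$.

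Consider a node $v$ for which the assignment $\kappa_n\mapsto\theta_n(\lambda_v)$, $z_i\mapsto(v,i)$ extends to an isomorphism $K\to\Omega_{\dn v}$. This condition is Borel. It says that the two sequences satisfy the same polynomial equations over the prime field, and that $K$ is an algebraic closure of the field generated by the $\kappa_n$ and $z_i$. An isomorphism can be chosen in a Borel way, by sending each element of $K$ in turn to the first element of $\Omega_{\dn v}$ that preserves all polynomial equations and inequations. We say that $v$ \emph{declares} the image $F_v$ of $F$.

For a down-set $I$ of such nodes, let $F_I$ be the separable closure in $\Omega$ of the compositum of $F_\emptyset$ and the fields $F_u$ for $u\in I$. Let $V$ be the set of nodes $v$ such that every $u\preceq v$ declares a field with the following properties.
\begin{enumerate}
\item[(i)] $F_u\models\SCF_{p,e}$, and the algebraic closure of $F_u$ is $\Omega_{\dn u}$.
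\item[(ii)] $F_u$ is a separable extension of $F_I$ for every finitely generated down-set $I\subseteq\dn u$, including $I=\emptyset$.
\end{enumerate}
Then $V$ is a Borel down-set. For $v\in V$ we have $F_{\dn v}=F_v$, and for every down-set $I\subseteq V$ the algebraic closure of $F_I$ is $\Omega_I$.

\begin{lemma}\label{lem:elem}
For every down-set $I\subseteq V$, we have $F_I\models\SCF_{p,e}$, and $F_I$ is an elementary subfield of $F_V$.
\end{lemma}
\begin{proof}
Let $v\in V$ and $J=I\cap\dn v$. The field $F_J$ is a directed union of fields as in (ii), and $p$-independence has finite character, so $F_v/F_J$ is separable. The fields $\Omega_{\dn v}$ and $\Omega_I$ are algebraically independent over $\Omega_J$, which is algebraic over $F_J$. Hence $F_v$ and $F_I$ are algebraically independent over $F_J$. By Fact~\ref{fact:fields}(2), $F_{I\cup\dn v}/F_I$ is separable. Repeating this finitely many times and taking a directed union, we see that $F_V/F_I$ is separable.

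In particular $F_I/F_\emptyset$ is separable, so a $p$-basis of $F_\emptyset$ remains $p$-independent in $F_I$. If $e$ is finite, it is a $p$-basis of every $F_u$ by (i) and (ii). It therefore generates their compositum over its $p$-th powers, and is a $p$-basis of $F_I$. So $F_I\models\SCF_{p,e}$ in all cases, and Fact~\ref{fact:fields}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scf}]
We first show that $F_V$ is totally Borel. Given a finite tuple $\bar a$ from the Borel set $\Omega_V$, let $I$ be the down-set generated by the nodes in the supports of its entries. The countable field $F_I$ can be enumerated in a Borel way from $\bar a$. The tuple is algebraic over $F_I$. So by Lemma~\ref{lem:elem}, it lies in $F_V$ if and only if it lies in $F_I$, and then it satisfies the same formulas in both fields. Hence $F_V$ and all its definable sets are Borel.

Since tags are arbitrary, $V$ and $F_V$ have cardinality $2^{\aleph_0}$. To prove saturation, it suffices to realize every type $q$ over $F_I$, where $I\subseteq V$ is a down-set with $|I|<2^{\aleph_0}$. Let $a$ realize $q$ in an elementary extension $K$ of $F_I$ of infinite transcendence degree. By a L\"owenheim--Skolem chain, the pair $(K,F_I)$ has a countable elementary substructure of the form $(K_0,F_J)$, where $J\subseteq I$ is a countable down-set, $a\in K_0$, and $K_0$ has infinite transcendence degree over $F_J$. By elementarity, $K_0$ and $F_I$ are linearly disjoint over $F_J$.

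We claim that $K/K_0F_I$ is separable. Let $B_1$ be a $p$-basis of $F_I$, and let $B_2$ be a relative $p$-basis of $K_0$ over $F_J$. No $b\in B_2$ lies in $K_0^pF_J(B_2\setminus\{b\})$. This is expressed by a set of formulas in the language of pairs, so no $b\in B_2$ lies in $K^pF_I(B_2\setminus\{b\})$. Also $B_1$ is $p$-independent in $K$. Hence $B_1\cup B_2$ is $p$-independent in $K$. It generates $K_0F_I$ over its $p$-th powers, which proves the claim. By Fact~\ref{fact:fields}(1), the separable closure $K'$ of $K_0F_I$ is an elementary subfield of $K$.

By Lemma~\ref{lem:nodes}(2), there is a node $v$ with set of predecessors $J$ which declares a field $F_v$ isomorphic to $K_0$ over $F_J$. There are $2^{\aleph_0}$ choices of tag, so we may assume $v\notin I$. The extension $K_0/F_J$ is elementary, so (i) and (ii) hold at $v$ by Lemma~\ref{lem:elem}. Thus $v\in V$.

Now $I\cap\dn v=J$, so $F_v$ and $F_I$ are algebraically independent over $F_J$. By Fact~\ref{fact:fields}(2), they are linearly disjoint over $F_J$. The isomorphism $K_0\to F_v$ therefore extends to an isomorphism $K_0F_I\to F_vF_I$ over $F_I$, and then to an isomorphism $K'\to F_{I\cup\{v\}}$. The last field is elementary in $F_V$, so the image of $a$ realizes $q$.
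\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} shows that the existence of an $\aleph_1$-saturated totally Borel model is as complex as possible among simple theories. It says nothing about stable ones. The theories $T_U$ are unstable, since $G_0$ has the independence property. The proof of Theorem~\ref{thm:scf} does not cover all stable theories either, because it uses the field $\Omega$ to choose algebraic closures coherently. We do not know the answer to the following.

\begin{problem}
Does every countable stable theory with infinite models have a saturated totally Borel model of size continuum?
\end{problem}

The towers of Section~\ref{sec:towers} rely on elements that depend on infinitely many independent others. This cannot happen in a supersimple theory, where every type of a finite tuple does not fork over some finite set.

\begin{problem}
What is the complexity of the set of supersimple theories with an $\aleph_1$-saturated totally Borel model?
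\end{problem}

\end{document}
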